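\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{esint}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\newcommand{\Ob}{\overline{\Omega}}

\title[Least gradient problem with respect to an arbitrary norm]
{Least gradient problem with respect to an arbitrary norm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G\'orny's theorem on existence, regularity and uniqueness of solutions to the anisotropic least gradient problem with continuous boundary data on a strictly convex planar domain. The solution is the minimizer of the relaxed functional which is nearest in $L^2$ to a continuous extension of the boundary datum. The proof uses no minimal sets and no approximation of the norm, and it works in every dimension $N \geq 2$.
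\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^N$ be an open bounded strictly convex set, let $\phi$ be a norm on $\R^N$, and let $f \in C(\partial\Omega)$. We consider the problem
\begin{equation}\label{problem}\tag{ALGP}
\min \Big\{ \int_\Omega |Du|_\phi : \ u \in BV(\Omega), \ Tu = f \Big\},
\end{equation}
where $T$ is the trace operator. For $N = 2$, G\'orny \cite{Gor} proved the following statements, with no smoothness assumption on $\phi$.

\smallskip

(1) For every norm $\phi$, Problem \eqref{problem} has a solution. If $\Omega$ is uniformly convex and $f$ has modulus of continuity $\omega$, then some solution has modulus of continuity $\omega(c(\Omega) r^{1/2})$. On $\beta$-uniformly convex sets the exponent becomes $1/(\beta+2)$. See \cite[Theorems 5.1 and 5.2, Propositions 4.16 and 4.18]{Gor}.

(2) If the unit ball $B_\phi(0,1)$ is strictly convex, then the solution is unique. See \cite[Theorem 4.5]{Gor}.

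\smallskip

We prove both statements for all $N \geq 2$, in Theorems \ref{thm:existence} and \ref{thm:uniqueness}. The solution which we find in (1) is continuous up to the boundary even if $\Omega$ is only strictly convex.

The proof in \cite{Gor} starts with strictly convex unit balls. It shows that the boundaries of planar $\phi$-minimal sets consist of line segments, and combines this with the existence theorem of Jerrard, Moradifam and Nachman \cite{JMN} and the uniqueness argument of Sternberg, Williams and Ziemer \cite{SWZ}. The modulus of continuity comes from the geometry of the level lines, and general norms are reached by $\Gamma$-convergence. The other approaches known to us need further hypotheses. The optimal transport method of Dweik and Santambrogio \cite{DS} is planar and requires $f \in BV(\partial\Omega)$. The existence theorem for norms on $\R^N$ in \cite{Gor3} allows discontinuous data, but assumes a strictly convex unit ball and the barrier condition of \cite{JMN}. Mercier's continuity result for the Dirichlet problem \cite{Mer} concerns smooth elliptic norms.

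Our proof rests on one choice. The relaxed problem, in which the boundary condition is replaced by a penalty, has a nonempty closed convex set of minimizers $\M \subset L^2(\Omega)$. We extend $f$ to a function $g \in C(\Ob)$ and take \emph{the point of $\M$ nearest to $g$}. Comparison with monotone functions of one variable shows that it attains the boundary datum, and comparison with its own translates shows that it is continuous. As $g$ varies, these continuous solutions form a dense subset of $\M$, so uniqueness has to be checked only among them.

Several ingredients are borrowed. The use of barriers followed by translations is the classical Haar--Rad\'o method. Mariconda and Treu \cite{MT} apply it without strict convexity, in Sobolev spaces, to the smallest and the largest minimizer. In our setting these may lose the boundary datum, as the example in \cite[Proposition 5.10]{Gor} shows. Our treatment of the quadratic term under translations follows the one used for functionals with a fidelity term, see \cite[Section 3]{Mer}, and the selection of a least gradient function of minimal norm is discussed in \cite{Gor2}. Jensen's inequality plays the same role in Lemma \ref{lem:barrier} as in \cite[Proposition 4.1]{Gor}. Finally, Lledos \cite{Lle} derived uniqueness of uniformly continuous minimizers from translation invariance, and Proposition \ref{prop:uniqueness} should be regarded as a version of his theorem for norms and $BV$ functions. What we add is the observation that projecting extensions of $f$ onto $\M$ gives existence, regularity and the reduction to continuous solutions all at once.

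Section 2 collects textbook facts about $BV$ functions and two elementary lemmas on moduli. Section 3 gives two ways of producing new minimizers from old ones. We prove (1) in Section 4 and (2) in Section 5, and close with a few remarks in Section 6.

\section{Preliminaries}

\begin{notation}
Throughout, $N \geq 2$ and $\Omega$, $\phi$, $f$ are as in the Introduction. Being bounded and convex, $\Omega$ has Lipschitz boundary, and we denote its outer unit normal by $\nu^\Omega$. We write $u \wedge v = \min(u,v)$, $u \vee v = \max(u,v)$ and $u^+ = u \vee 0$. For $h \in \R^N$ we set
$$ \Omega_h = \{ x \in \Omega : x + h \in \Omega \}. $$
If $y \in \partial\Omega_h$, then at least one of the points $y$, $y+h$ lies on $\partial\Omega$.
\end{notation}

\subsection{Anisotropic total variation}

The facts in this subsection are standard, see \cite{AB}, \cite[Chapter 3]{AFP} and \cite[Chapters 1 and 2]{Giu}. For $u \in BV$ let $\nu^u$ be the density of $Du$ with respect to $|Du|$, and let $|Du|_\phi$ be the measure $\phi(\nu^u)|Du|$. If $U$ is open and $\phi^0$ is the dual norm, then
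\begin{equation}\label{eq:dual}
\int_U |Du|_\phi = \sup \Big\{ \int_U u \operatorname{div} \mathbf{z} \, dx : \ \mathbf{z} \in C^1_c(U;\R^N), \ \phi^0(\mathbf{z}) \leq 1 \Big\}.
\end{equation}
In particular, this quantity is convex in $u$ and lower semicontinuous in $L^1(U)$. For $u, v \in BV(U)$ we have
\begin{equation}\label{eq:lattice}
\int_U |D(u \wedge v)|_\phi + \int_U |D(u \vee v)|_\phi \leq \int_U |Du|_\phi + \int_U |Dv|_\phi.
\end{equation}
Indeed, this is an equality in $W^{1,1}(U)$, and the general case follows by strict approximation and lower semicontinuity. The trace commutes with $\wedge$ and $\vee$, and the Gauss--Green formula gives
\begin{equation}\label{eq:gauss}
Dw(\Omega) = \int_{\partial\Omega} Tw \, \nu^\Omega \dH \qquad \text{for } w \in BV(\Omega).
\end{equation}

The relaxed functional of Problem \eqref{problem} is
$$ F(v) = \int_\Omega |Dv|_\phi + \int_{\partial\Omega} \phi(\nu^\Omega) \, |Tv - f| \dH, \qquad v \in BV(\Omega), $$
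and we denote the set of its minimizers by $\M$. Extend each $v$ outside $\Omega$ by one fixed $W^{1,1}$ function with bounded support and trace $f$. Up to an additive constant, $F(v)$ is the $\phi$-total variation of this extension in $\R^N$. Hence, by \eqref{eq:dual} and the compactness theorem in $BV$, the set $\M$ is nonempty, convex and closed in $L^1(\Omega)$.

\subsection{Moduli of convexity and continuity}

A \emph{modulus} is a nondecreasing function $\omega : [0,\infty) \to [0,\infty]$ with $\omega(0^+) = 0$. A function $g$ has modulus of continuity $\omega$ if $|g(x) - g(y)| \leq \omega(|x-y|)$ for all $x,y$ in its domain.

A unit vector $e$ is an \emph{inner normal} at $z \in \partial\Omega$ if $e \cdot (x - z) \geq 0$ for all $x \in \Ob$. Every boundary point has an inner normal. By strict convexity, equality holds only for $x = z$.

\begin{definition}
Let $\beta \geq 0$. The set $\Omega$ is \emph{$\beta$-uniformly convex} if there is $a > 0$ such that, for all $x \in \Ob$, $z \in \partial\Omega$ and inner normals $e$ at $z$, the number $s = e \cdot (x-z)$ satisfies $s \geq a |x - z - se|^{\beta+2}$. For $\beta = 0$ we say that $\Omega$ is \emph{uniformly convex}.
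\end{definition}

In the plane this is the supporting parabola condition of \cite[Definition 4.10]{Gor}.

\begin{lemma}\label{lem:kappa}
There is a finite continuous modulus $\kappa$, depending only on $\Omega$, such that $\kappa(r) \geq r$ and
\begin{equation}\label{eq:kappa}
|x - z| \leq \kappa(e \cdot (x-z))
\end{equation}
for all $x \in \Ob$, $z \in \partial\Omega$ and inner normals $e$ at $z$. If $\Omega$ is $\beta$-uniformly convex, we may take $\kappa(r) = r + (r/a)^{1/(\beta+2)}$.
\end{lemma}

\begin{proof}
These triples $(x,z,e)$ form a compact set. Let $d(r)$ be the maximum of $|x-z|$ over the triples with $e \cdot (x-z) \leq r$. By compactness and strict convexity $d(0^+) = 0$, so $\kappa(r) = r + \int_1^2 d(tr) \, dt$ has the required properties. The last claim follows from $|x-z| \leq s + |x-z-se|$.
\end{proof}

We fix such a $\kappa$. The next lemma is McShane's extension \cite{McS}, arranged so that $\omega$ need not be subadditive.

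\begin{lemma}\label{lem:extension}
There is $L = L(\Omega)$ with the following property. If $f$ has modulus of continuity $\omega$, then $f$ has an extension $g \in C(\Ob)$ with a finite continuous modulus of continuity $\omega_g(r) \leq \omega(Lr)$.
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is a bi-Lipschitz image of a sphere, its geodesic distance $\rho$ satisfies $|y - z| \leq \rho(y,z) \leq L|y-z|$ for some $L$. Put
$$ \omega_g(r) = \sup \{ |f(y) - f(z)| : \rho(y,z) \leq Lr \}. $$
This is a finite modulus of continuity of $f$, and $\omega_g(r) \leq \omega(Lr)$. Splitting a shortest path in two shows that $\omega_g$ is subadditive, and hence continuous. Therefore $g(x) = \min_{z \in \partial\Omega} \big( f(z) + \omega_g(|x-z|) \big)$ extends $f$ and has modulus of continuity $\omega_g$.
\end{proof}

\section{Minimizers of the relaxed functional}

We apply inequality \eqref{eq:lattice} twice. First we cut a minimizer by a monotone function of one variable.

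\begin{lemma}\label{lem:barrier}
Let $v \in \M$ and let $b(x) = \theta(e \cdot x)$, where $|e| = 1$ and $\theta : \R \to \R$ is continuous and nondecreasing. If $b \geq f$ on $\partial\Omega$, then $v \wedge b \in \M$. Moreover, $\min f \leq v \leq \max f$ almost everywhere.
\end{lemma}

\begin{proof}
Let $w = (v-b)^+$, so that $v \vee b = b + w$. Since $b \geq f$ on $\partial\Omega$, we have $|Tv - f| = |T(v \wedge b) - f| + Tw$. Together with \eqref{eq:lattice} this gives
\begin{equation}\label{eq:cut}
F(v) - F(v \wedge b) \geq \int_\Omega |D(b+w)|_\phi + \int_{\partial\Omega} \phi(\nu^\Omega) \, Tw \dH - \int_\Omega |Db|_\phi.
\end{equation}
The right-hand side is nonnegative. Indeed, $Db = e|Db|$, so by \eqref{eq:gauss} and Jensen's inequality
\begin{align*}
\int_\Omega |Db|_\phi = \phi(Db(\Omega)) &= \phi\Big( D(b+w)(\Omega) - \int_{\partial\Omega} Tw \, \nu^\Omega \dH \Big) \\
&\leq \int_\Omega |D(b+w)|_\phi + \int_{\partial\Omega} \phi(\nu^\Omega) \, Tw \dH.
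\end{align*}
Thus $v \wedge b \in \M$, and the left-hand side of \eqref{eq:cut} is zero. For $b \equiv \max f$ it follows that $Dw = 0$ and $Tw = 0$, that is, $v \leq \max f$. For the lower bound, replace $(v,f)$ by $(-v,-f)$.
\end{proof}

Next we cut a minimizer by a translate of another one.

\begin{lemma}\label{lem:translation}
Let $u, v \in \M$, $h \in \R^N$ and $c \in \R$. Suppose that the function
$$ w(x) = \big( u(x) - v(x+h) - c \big)^+, \qquad x \in \Omega_h, $$
vanishes almost everywhere near $\partial\Omega_h$, and extend it by zero. Then $u - w$ and $v + w(\cdot - h)$ belong to $\M$.
\end{lemma}

\begin{proof}
Let $\tilde v = v(\cdot + h) + c$. In $\Omega_h$ we have $u - w = u \wedge \tilde v$ and $\tilde v + w = u \vee \tilde v$. As $w$ has compact support in $\Omega_h$,
\begin{align*}
F(u - w) - F(u) &= \int_{\Omega_h} |D(u \wedge \tilde v)|_\phi - \int_{\Omega_h} |Du|_\phi, \\
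F(v + w(\cdot - h)) - F(v) &= \int_{\Omega_h} |D(u \vee \tilde v)|_\phi - \int_{\Omega_h} |D\tilde v|_\phi.
\end{align*}
Both differences are nonnegative by minimality, and their sum is nonpositive by \eqref{eq:lattice}.
\end{proof}

By Lemma \ref{lem:barrier} the set $\M$ lies in $L^2(\Omega)$, where it is nonempty, closed and convex. So every $g \in L^2(\Omega)$ has a unique nearest point $\Pi g \in \M$. As in any Hilbert space, the map $\Pi$ is $1$-Lipschitz and
\begin{equation}\label{eq:projection}
\int_\Omega (\Pi g - g)(v - \Pi g) \, dx \geq 0 \qquad \text{for all } v \in \M.
\end{equation}

\section{Arbitrary unit ball $B_\phi(0,1)$}

We now show that $\Pi$ maps continuous extensions of $f$ to continuous extensions of $f$. Existence and regularity of solutions follow at once.

\begin{proposition}\label{prop:main}
Let $g \in C(\Ob)$ be an extension of $f$ with a finite continuous modulus of continuity $\omega_g$. Then $u = \Pi g$ has a representative in $C(\Ob)$ which equals $f$ on $\partial\Omega$ and has modulus of continuity $\sigma = \omega_g \circ \kappa$.
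\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $z \in \partial\Omega$ and an inner normal $e$ at $z$. Extend $\sigma$ by zero to negative arguments and put
$$ b(x) = f(z) + \sigma(e \cdot (x - z)). $$
By \eqref{eq:kappa} we have $g \leq b$ in $\Ob$. Hence $u \wedge b \in \M$ by Lemma \ref{lem:barrier}, and also $|u \wedge b - g| \leq |u - g|$. The nearest point is unique, so $u = u \wedge b \leq b$. We apply the same argument to $(-u,-g,-f)$ and use $e \cdot (x-z) \leq |x-z|$. This shows that for every $z \in \partial\Omega$
\begin{equation}\label{eq:boundary}
|u(x) - f(z)| \leq \sigma(|x-z|) \qquad \text{for a.e. } x \in \Omega.
\end{equation}

\emph{Step 2.} Fix $h \in \R^N$ and $c > \sigma(|h|)$, and let $w = (u - u(\cdot + h) - c)^+$ in $\Omega_h$. We claim that $w = 0$. Choose $\delta > 0$ with $\sigma(\delta) + \sigma(|h| + \delta) < c$. Given $y \in \partial\Omega_h$, take $z \in \{y, y+h\} \cap \partial\Omega$. Using \eqref{eq:boundary} at $x$ and at $x+h$, we get
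$$ |u(x) - u(x+h)| \leq \sigma(\delta) + \sigma(|h| + \delta) < c \qquad \text{for a.e. } x \in \Omega_h \cap B(y,\delta). $$
Thus $w$ vanishes near $\partial\Omega_h$. By Lemma \ref{lem:translation} we may take $u - w$ and $u + w(\cdot - h)$ as $v$ in \eqref{eq:projection}. Adding the two inequalities, we obtain
$$ \int_{\Omega_h} \Big[ \big(u(x) - u(x+h)\big) - \big(g(x) - g(x+h)\big) \Big] \, w(x) \, dx \leq 0. $$
Where $w > 0$, the expression in square brackets exceeds $c - \omega_g(|h|)$, which is positive because $\omega_g \leq \sigma$. This proves the claim.

\emph{Step 3.} Letting $c \downarrow \sigma(|h|)$, we see that for every $h$ we have $u - u(\cdot + h) \leq \sigma(|h|)$ a.e. in $\Omega_h$. Averaging over small balls gives $|u(x) - u(y)| \leq \sigma(|x-y|)$ for all Lebesgue points $x,y$ of $u$. So $u$ has a representative on $\Ob$ with modulus of continuity $\sigma$. By \eqref{eq:boundary} it equals $f$ on $\partial\Omega$.
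\end{proof}

\begin{theorem}\label{thm:existence}
Let $\Omega \subset \R^N$, $N \geq 2$, be open, bounded and strictly convex, let $\phi$ be any norm, and let $f \in C(\partial\Omega)$ have modulus of continuity $\omega$. Then Problem \eqref{problem} has a solution $u \in C(\Ob)$ such that
$$ |u(x) - u(y)| \leq \omega\big( L \kappa(|x-y|) \big) \qquad \text{for all } x,y \in \Ob, $$
where $L$ and $\kappa$ depend only on $\Omega$. If $\Omega$ is $\beta$-uniformly convex, $\beta \geq 0$, then
$$ |u(x) - u(y)| \leq \omega\big( c(\Omega) |x-y|^{1/(\beta+2)} \big). $$
\end{theorem}

\begin{proof}
Take $g$ from Lemma \ref{lem:extension} and let $u = \Pi g$. By Proposition \ref{prop:main}, $u$ satisfies the first estimate and $Tu = f$. For any $v \in BV(\Omega)$ with $Tv = f$ we have
\begin{equation}\label{eq:solution}
\int_\Omega |Du|_\phi = F(u) \leq F(v) = \int_\Omega |Dv|_\phi,
\end{equation}
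so $u$ is a solution. The explicit $\kappa$ from Lemma \ref{lem:kappa} gives the second estimate, with
$c(\Omega) = L \big( (\operatorname{diam} \Omega)^{(\beta+1)/(\beta+2)} + a^{-1/(\beta+2)} \big)$.
\end{proof}

\section{Strictly convex unit ball $B_\phi(0,1)$}

We first compare two continuous solutions. If they differ, Lemma \ref{lem:translation} produces a whole family of solutions. Averaging this family cannot lower the energy, and this leads to a case of equality in Jensen's inequality.

\begin{proposition}\label{prop:uniqueness}
If $B_\phi(0,1)$ is strictly convex, then at most one function in $\M \cap C(\Ob)$ equals $f$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Suppose that $u,v$ are two such functions and that $\max (u - v) = 2c > 0$. Among the points where this maximum is attained, let $x_0 \in \Omega$ be one with the largest Euclidean norm. Choose $r > 0$ such that $B(x_0,2r) \subset \Omega$ and
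\begin{equation}\label{eq:oscillation}
|u(x) - u(y)| < c/2, \quad |v(x) - v(y)| < c/2 \qquad \text{for } x,y \in \Ob, \ |x-y| \leq 2r.
\end{equation}

\emph{Step 1.} For $|h| < r$ let $w_h = (u - v(\cdot + h) - c)^+$ in $\Omega_h$. If $y \in \partial\Omega_h$, then $u$ and $v$ agree at $y$ or at $y+h$, so $u(y) - v(y+h) < c/2$. Hence $w_h$ vanishes near $\partial\Omega_h$, and we extend it by zero. By Lemma \ref{lem:translation} and convexity of $\M$,
$$ m_h = \tfrac12 \big( u - w_h \big) + \tfrac12 \big( v + w_h(\cdot - h) \big) \in \M. $$
Each $m_h$ is continuous on $\Ob$ and equals $f$ on $\partial\Omega$. These functions are uniformly bounded and depend continuously on $h$ in $L^1(\Omega)$. By \eqref{eq:oscillation} we have $u(x) - v(y) > c$ for all $x,y \in B(x_0,2r)$, and therefore
\begin{equation}\label{eq:local}
m_h(x) = \tfrac12 \big( v(x+h) + u(x-h) \big) \qquad \text{for } x \in B(x_0,r).
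\end{equation}

\emph{Step 2.} The average $m = \fint_{B(0,r)} m_h \, dh$ is again continuous on $\Ob$ and equals $f$ on $\partial\Omega$. By \eqref{eq:dual} and Fubini's theorem, $m \in BV(\Omega)$ and
$$ |Dm|_\phi \leq \fint_{B(0,r)} |Dm_h|_\phi \, dh $$
on open subsets of $\Omega$, hence as measures. The right-hand side has total mass $\min F$, and the left-hand side has total mass $F(m) \geq \min F$. So the two measures are equal.

Let $k = \chi_{B(0,r)} / (2|B(0,r)|)$. By \eqref{eq:local}, in $B(x_0,r)$ these two measures have Lebesgue densities $\phi(k * (Du + Dv))$ and $k * (|Du|_\phi + |Dv|_\phi)$ respectively. Choose a point $x \in B(x_0,r)$ at which the densities agree. The ball $B = B(x,r) \subset \Omega$ contains $x_0$ and satisfies
\begin{equation}\label{eq:jensen}
\phi\big( Du(B) + Dv(B) \big) = \int_B |Du|_\phi + \int_B |Dv|_\phi.
\end{equation}

\emph{Step 3.} Write $Du(B) + Dv(B) = t\xi$ with $t \geq 0$ and $\phi(\xi) = 1$, and take a linear functional $\ell \leq \phi$ with $\ell(\xi) = 1$. Then \eqref{eq:jensen} reads
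$$ \int_B (\phi - \ell)(\nu^u) \, |Du| + \int_B (\phi - \ell)(\nu^v) \, |Dv| = 0. $$
Since $B_\phi(0,1)$ is strictly convex, the nonnegative function $\phi - \ell$ vanishes only on the ray through $\xi$. Thus $Du$ and $Dv$ are parallel to $\xi$ in $B$. As $N \geq 2$, there is a vector $\tau \neq 0$ orthogonal to $\xi$ with $x_0 \pm \tau \in B$. Then $\tau \cdot D(u-v) = 0$ in $B$, so the continuous function $u - v$ takes the value $2c$ at both points $x_0 \pm \tau$. One of them has larger Euclidean norm than $x_0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:uniqueness}
Let $\Omega \subset \R^N$, $N \geq 2$, be open, bounded and strictly convex, and let $\phi$ be a norm with strictly convex unit ball. Then for every $f \in C(\partial\Omega)$ Problem \eqref{problem} has exactly one solution in $BV(\Omega)$. It is continuous on $\Ob$ and satisfies the estimates of Theorem \ref{thm:existence}.
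\end{theorem}

\begin{proof}
Let $u = \Pi g$ be the solution from Theorem \ref{thm:existence}. By \eqref{eq:solution}, every solution lies in $\M$. Given $v \in \M$, choose $\psi_n \in C^\infty_c(\Omega)$ such that $g + \psi_n \to v$ in $L^2(\Omega)$. Proposition \ref{prop:main} applies to each $g + \psi_n$, so $\Pi(g + \psi_n) = u$ by Proposition \ref{prop:uniqueness}. Since $\Pi$ is continuous, $v = \Pi v = u$.
\end{proof}

\section{Conclusion}

The argument gives a little more than was stated. First, the approximation in the last proof works for every norm. It shows that $\M$ is exactly the $L^2$ closure of the set of solutions to Problem \eqref{problem} which belong to $C(\Ob)$. In particular, the irregular solutions constructed in \cite[Proposition 5.7]{Gor} are, on strictly convex domains, limits of continuous ones.

Second, strict convexity of $B_\phi(0,1)$ was used only in Step 3 of Proposition \ref{prop:uniqueness}, to find a nonzero vector orthogonal to the convex cone $\{\phi = \ell\}$. Such a vector exists whenever this cone has empty interior. Hence Theorem \ref{thm:uniqueness} holds for every norm which is not affine on any nonempty open set, which is the condition on the integrand in \cite{Lle}. In the plane this is the same as strict convexity of the unit ball, and for $N \geq 3$ it is weaker.

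On the other hand, both lemmas of Section 3 use the fact that $\phi$ does not depend on $x$. The method therefore does not cover the general metric integrands of \cite{JMN}.

\end{document}
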